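\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Reciprocals of Random Binary Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a power series over $\FF_2$ with constant term 1 by tossing an independent coin for each remaining
coefficient, with probabilities bounded away from 0 and 1. A theorem of Cooper, Eichhorn, and O'Bryant says that
the nonzero coefficients of its reciprocal almost surely have density $1/2$. We give a short, self-contained
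proof by the second moment method. The same argument shows that the coefficients of the reciprocal almost surely
form a normal sequence. We also give a brief derivation of their formula for the reciprocal of the
Prouhet-Thue-Morse numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Roll a die once for each positive integer $n$, and let $F$ consist of 0 together with those $n$ for which the die
shows a six. Exactly one set $\bar F\subseteq\NN:=\{0,1,2,\dots\}$ satisfies
\[
\bigg(\sum_{a\in F}q^a\bigg)\bigg(\sum_{b\in\bar F}q^b\bigg)=1\qquad\text{in }\FF_2[[q]].
\]
The set $F$ contains about one integer in six. What proportion does $\bar F$ contain? Does it favor any pattern
of consecutive integers?

The displayed equation defines the \emph{reciprocal} $\bar F$ of any set $F\subseteq\NN$ that contains 0. We
measure its size by
\[
\delta(\bar F,n):=\frac{|\bar F\cap[0,n]|}{n+1},
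\]
and we call the limit $\delta(\bar F)$ of these ratios, if there is one, the \emph{density} of $\bar F$.

Interest in reciprocals comes from the partition function $p(n)$. By Euler's pentagonal number theorem, the set
of $n$ with $p(n)$ odd is the reciprocal of the set of generalized pentagonal numbers, and Parkin and
Shanks~\cite{PS} conjectured that it has density $1/2$ (see~\cite{Wang} for recent lower bounds). Cooper,
Eichhorn, and O'Bryant~\cite{CEO} began the study of reciprocals in general. Their main general result
\cite[Theorem 3.1]{CEO} is that density $1/2$ is typical. It occurs almost surely whenever the positive integers
are put into $F$ independently, with probabilities bounded away from 0 and 1.

The argument in~\cite{CEO} is the only earlier one that we know for this theorem. It obtains a recurrence for the
reciprocal from a sum over partitions and Kummer's theorem on multinomial coefficients. It then shows that
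$\PP[n\in\bar F]\to1/2$ by a limit theorem for sums modulo 2, and passes to almost sure convergence by L\'evy's
extension of the Borel-Cantelli lemma.\footnote{Our references are to the arXiv version of~\cite{CEO}. There the
last step needs further justification, because it treats averages of the conditional probabilities
$\xi_k=\PP\big[k\notin\bar F\bigm|\bar F\cap[0,k)\big]$ as non-random. In general they are random: for the die,
$\xi_2$ is $1/6$ if $1\in F$ and $5/6$ otherwise.}

Our proof uses none of these tools. We read the recurrence directly from the identity $1/\cF=\cF/\cF^2$. It shows
that once we know which integers up to $(m+n)/2$ belong to $F$, where $m<n$, the membership of $m$ in $\bar F$ is
settled, while that of $n$ is a sum modulo 2 of coins not yet tossed. The two memberships are therefore nearly
uncorrelated when $n-m$ is large, and a second moment bound finishes the proof. We obtain the following.
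\begin{itemize}
\item Density: the theorem of~\cite{CEO} under its original hypothesis (Theorem~\ref{thm:random}), together with
      an explicit mean square estimate.
\item Patterns: almost surely, each binary word of length $\ell$ has frequency $2^{-\ell}$ in the indicator
      sequence of $\bar F$ (Corollary~\ref{cor:normal}).
\end{itemize}

The ingredients have precedents. The identity $1/\cF=\cF/\cF^2$ is one step of the product formula in
\cite[Lemma 2.1]{CEO}, and Monsky~\cite[Section 1]{Monsky} used it to simplify the results of~\cite{CEO} on the
reciprocal of the squares. The idea of exploiting linearity in the late coefficients is already in~\cite{CEO}.
That inner products modulo 2 remove bias is familiar from randomness extraction~\cite{Vazirani}. The passage from
second moments to almost sure convergence along the squares is Rajchman's classical argument (see
\cite[Section 5.1]{Chung}). Manai~\cite[Section 2]{Manai} combines it with successive conditioning, similar to
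that in Lemma~\ref{lem:corr}, to prove that the square of a real number with independent biased digits is almost
surely normal.

The remaining sections are arranged as follows.
\begin{description}
\item[Section \ref{sec:formulas}:] Record two facts about the coefficients of a reciprocal.
\item[Section \ref{sec:random}:] Prove the main theorem, and then extend it to patterns.
\item[Section \ref{sec:thue}:] Give a brief, independent treatment of another density computed in~\cite{CEO},
      that of the reciprocal of the Prouhet-Thue-Morse numbers.
\end{description}

\section{Notation and two formulas}\label{sec:formulas}

We write
\[
\cF(q)=\sum_{n\ge0}f_nq^n\qquad\text{and}\qquad\bar\cF(q)=\sum_{n\ge0}\bar f_nq^n
\]
for the generating functions of $F$ and $\bar F$ in $\FF_2[[q]]$, so that $\cF\bar\cF=1$ and $f_0=\bar f_0=1$. In
real-valued expressions, a coefficient is read as the integer 0 or 1.

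\begin{lem}\label{lem:formulas}
The coefficients of $\bar\cF$ have the following properties.
\begin{enumerate}
\item[(i)] For $n\ge1$, $\bar f_n$ equals $f_n$ plus a function of $f_1,\dots,f_{n-1}$.
\item[(ii)] For $n\ge0$, $\displaystyle\bar f_n=\sum_{0\le i\le n/2}\bar f_i\,f_{n-2i}$.
\end{enumerate}
\end{lem}

Part (ii) is an explicit form of \cite[Lemma 2.2(iv)]{CEO}. It writes $\bar f_n$ as a sum of coefficients of
$\cF$, selected by the bits $\bar f_i$. Part (i) tells us that the selection depends only on the $f_j$ with
$j\le n/2$. It will also ensure that, for a random series, many coefficients are selected.

\begin{proof}
The coefficient of $q^n$ in $\cF\bar\cF=1$ gives $\bar f_n=f_n+\sum_{0<j<n}f_j\bar f_{n-j}$, and (i) follows by
induction. Squaring is additive in characteristic 2, so
$\bar\cF(q)=\bar\cF(q)^2\cF(q)=\bar\cF(q^2)\cF(q)$, which is (ii).
\end{proof}

\section{Random power series}\label{sec:random}

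Here is the main theorem. The coefficients need not be identically distributed.

\begin{thm}[Cooper, Eichhorn, and O'Bryant]\label{thm:random}
Let $f_1,f_2,\dots$ be independent $\{0,1\}$-valued random variables such that
\[
\beta:=\inf_{n\ge1}\min\{\PP[f_n=0],\PP[f_n=1]\}>0.
\]
Then almost surely $\delta(\bar F)=1/2$.
\end{thm}

We keep this hypothesis for the whole section, and note that $\beta\le1/2$. Set
\[
X_n:=(-1)^{\bar f_n}\qquad\text{and}\qquad\theta:=(1-2\beta^2)^{1/4}<1.
\]
The proof rests on one estimate.

\begin{lem}\label{lem:corr}
If $0\le m\le n$, then $\big|\EE[X_mX_n]\big|\le\theta^{\,n-m}$.
\end{lem}

\begin{proof}
Condition on all $f_j$ with $j\le(m+n)/2$. By Lemma~\ref{lem:formulas}(i), this fixes $\bar f_m$ and every
$\bar f_i$ with $i\le n/2$. In Lemma~\ref{lem:formulas}(ii), the only variables left free are the $f_{n-2i}$ with
$n-2i>(m+n)/2$, that is, with $i<k:=\lceil(n-m)/4\rceil$. Hence
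\[
X_mX_n=\pm\prod_{0\le i<k}(-1)^{\bar f_if_{n-2i}},
\]
where the sign is fixed and the factors are conditionally independent. The $i$th factor is 1 if $\bar f_i=0$, and
its conditional mean has absolute value at most $1-2\beta$ if $\bar f_i=1$. Averaging over the conditioning, we
get
\begin{equation}\label{eq:product}
\big|\EE[X_mX_n]\big|\le\EE\bigg[\prod_{0\le i<k}(1-2\beta\bar f_i)\bigg].
\end{equation}

The factors in \eqref{eq:product} are nonnegative, and those before the $i$th are determined by
$f_1,\dots,f_{i-1}$. Given these variables, $\bar f_i=1$ with probability at least $\beta$, by
Lemma~\ref{lem:formulas}(i) (or because $\bar f_0=1$). So the $i$th factor has conditional mean at most
$1-2\beta^2$. Removing the factors one at a time, from last to first, bounds the right-hand side of
\eqref{eq:product} by $(1-2\beta^2)^k\le\theta^{\,n-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
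Let $S_N:=X_0+\dots+X_{N-1}$. Since $S_N/N=1-2\delta(\bar F,N-1)$, we must show that $S_N/N\to0$ almost surely.
By Lemma~\ref{lem:corr},
\begin{equation}\label{eq:moment}
\EE[S_N^2]\le\sum_{0\le m,n<N}\theta^{|n-m|}\le\frac{2N}{1-\theta}.
\end{equation}
Thus $\sum_{r\ge1}(S_{r^2}/r^2)^2$ has finite expectation. Almost surely, then, this series converges and
$S_{r^2}/r^2\to0$. For $r^2\le N<(r+1)^2$ we have $|S_N|/N\le(|S_{r^2}|+2r)/r^2$, so $S_N/N\to0$ as well.
\end{proof}

Since $\theta\le1-\beta^2/2$, inequality~\eqref{eq:moment} also gives, for every $n\ge0$,
\[
\EE\Big[\big(\delta(\bar F,n)-\tfrac12\big)^2\Big]\le\frac1{\beta^2(n+1)}.
\]

\subsection{Patterns}

The argument still works if $1/\cF$ is given a numerator. This answers the second question of the introduction.

\begin{prop}\label{prop:numerator}
Fix $\cP\in\FF_2[[q]]$ with constant term 1, and write $\cP\bar\cF=\sum_{n\ge0}h_nq^n$. Then almost surely
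$\{n\colon h_n=1\}$ has density $1/2$.
\end{prop}

\begin{proof}
Write $\cP(q)\bar\cF(q^2)=\sum_{j\ge0}c_jq^j$. Multiplying by $\cF(q)$ gives $h_n=\sum_{j=0}^nc_jf_{n-j}$. By
Lemma~\ref{lem:formulas}(i), $h_m$ is determined by $f_1,\dots,f_m$, and $c_j$ by
$f_1,\dots,f_{\lfloor j/2\rfloor}$. For $m\le n$, conditioning on all $f_j$ with $j\le(m+n)/2$ therefore fixes
$h_m$ and $c_0,\dots,c_n$. As in \eqref{eq:product}, and with the same $k$,
\[
\big|\EE[(-1)^{h_m+h_n}]\big|
\le\EE\bigg[\prod_{0\le j<(n-m)/2}(1-2\beta c_j)\bigg]
\le\EE\bigg[\prod_{0\le i<k}(1-2\beta c_{2i})\bigg].
\]
Because $\cP$ has constant term 1, we have $c_0=1$, and for $i\ge1$ the coefficient $c_{2i}$ equals $f_i$ plus a
function of $f_1,\dots,f_{i-1}$. Removing the factors from last to first again gives the bound
$\theta^{\,n-m}$. The proof of Theorem~\ref{thm:random} now applies with $(-1)^{h_n}$ in place of $X_n$.
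\end{proof}

\begin{cor}\label{cor:normal}
Almost surely the sequence $\bar f_0,\bar f_1,\dots$ is normal. That is, for every $\ell\ge1$ and every
$w\in\{0,1\}^\ell$, the set of $n$ with $(\bar f_n,\dots,\bar f_{n+\ell-1})=w$ has density $2^{-\ell}$.
\end{cor}

\begin{proof}
There are countably many words, so we may fix $w=(w_0,\dots,w_{\ell-1})$. The indicator function of the set in
question is
\[
\prod_{0\le j<\ell}\frac{1+(-1)^{w_j}X_{n+j}}2
=2^{-\ell}\sum_{J\subseteq\{0,\dots,\ell-1\}}\ \prod_{j\in J}(-1)^{w_j}X_{n+j}.
\]
The empty set $J$ contributes $2^{-\ell}$. If $J$ is nonempty, let $d:=\max J$ and
$\cP:=\sum_{j\in J}q^{d-j}$. Then $\prod_{j\in J}X_{n+j}=(-1)^{h_{n+d}}$, and by
Proposition~\ref{prop:numerator} the average of this over $n<N$ tends to 0 almost surely.
\end{proof}

\section{Prouhet-Thue-Morse numbers}\label{sec:thue}

Let $T=\{0,3,5,6,9,\dots\}$ be the set of nonnegative integers with even binary digit sum, and let
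$K=\{1,3,4,5,7,9,\dots\}$ be the set of positive integers whose binary expansion ends in an even number of zeros.
Write $\cT$ and $\cK$ for their generating functions in $\FF_2[[q]]$.

In \cite[Theorem 7.1]{CEO}, the reciprocal of $T$ is found by counting the fixed points of an
involution.\footnote{The statement there has ones in place of zeros in the description of $K$. This is a misprint:
the introduction and the proof in~\cite{CEO} both use zeros.} The authors also point out that it can be deduced
from the quadratic equation satisfied by $\cT$. The proof below is a variant of that suggestion. It uses the
well-known relation between $T$ and $K$ (see~\cite{Relative}), so that the equation for $\cT$ need not be
derived.

\begin{thm}[Cooper, Eichhorn, and O'Bryant]
We have $\bar T=\{0\}\cup\{4k\pm1\colon k\in K\}$, and $\delta(\bar T)=1/3$.
\end{thm}

\begin{proof}
If $k\ge1$ ends in exactly $\nu$ zeros, then $k-1$ and $k$ differ in exactly $\nu+1$ binary digits. Their digit
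sums thus have opposite parity precisely when $k\in K$. Also, the positive integers are the disjoint union of $K$
and $2K$, and $K$ is the disjoint union of the odd positive integers and $4K$. These three facts say that
\[
(1+q)\cT=1+\cK,\qquad \cK+\cK^2=\frac q{1+q},\qquad \cK(q)=\frac q{1+q^2}+\cK(q^4).
\]
Multiplying the first by $(1+q)\cK$ and using the second gives $(1+q^2)\cK\cT=q$. By the third,
\[
\bar\cT(q)=\frac{1+q^2}q\,\cK(q)=1+\sum_{k\in K}\big(q^{4k-1}+q^{4k+1}\big),
\]
and the exponents on the right are distinct. Finally,
\[
|K\cap[1,x]|=\sum_{j\ge0}(-1)^j\lfloor x/2^j\rfloor=\tfrac23x+O(\log x),
\]
so each of the sets $4K-1$ and $4K+1$ has density $1/6$.
\end{proof}

\end{document}
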